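# The multipartite Hajnal–Szemerédi theorem with a polynomial threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the exact multipartite Hajnal–Szemerédi theorem for $K_k$-factors, with its unique exceptional graph, as soon as the part size is at least a fixed polynomial in $k$. The proof uses no regularity lemma. We also give a degree condition valid for all part sizes. It reduces the error term in Yuster's conjecture from $O(k^{20/21})$ to $O(\sqrt{k\log k})$.

## 1. Introduction

Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$ of size $n$. Let $\delta^*(G)$ be the least number of neighbours that a vertex has in a part other than its own. The *partite complement* $H$ joins two vertices in different parts exactly when $G$ does not. The *local degree* of $H$ is the largest number of neighbours that a vertex has in one part, so it equals $n-\delta^*(G)$.

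Fischer [3] conjectured that for $r=k$, the condition $\delta^*(G)\ge(1-1/k)n$ forces a $K_k$-factor. There is an exception, which goes back to Catlin [1]. When $k\mid n$, split each $V_i$ into sets $V_i^1,\dots,V_i^k$ of size $n/k$. For all $i\ne j$, join $V_i^1$ completely to $V_j^2$, and join $V_i^a$ completely to $V_j^a$ for $a\ge3$. The partite complement of this graph is called $\Gamma_{n,r,k}$. It has no $K_k$-factor when $rn/k$ is odd.

### Previous results

Johansson [5] proved that $\delta^*\ge 2n/3+\sqrt n$ suffices for $r=k=3$. For large $n$, the exact results for $k=3$ and $k=4$ are due to Magyar and Martin [9] and to Martin and Szemerédi [10].

Han and Zhao [4] reproved the bounds $2n/3+1$ and $3n/4$ by absorption, with a much smaller threshold on $n$. Their absorbing lemma holds for all $k$, but its constants are doubly exponential in $k$.

For fixed $k$, the asymptotic form of the conjecture was proved by Lo and Markström [8] and by Keevash and Mycroft [6]. The best exact result is that of Keevash and Mycroft [7], who proved the conclusion of Theorem 1 below for $n\ge n_0(r,k)$. Their proof rests on hypergraph regularity and gives no explicit $n_0$.

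When $k$ grows with $n$, Hall's theorem gives a factor if $r=k$ and $n\ge2(k-1)D$, where $D=n-\delta^*(G)$. For $D=1$, Yuster [14] conjectured that $n\ge2\lceil k/2\rceil$ suffices, and proved that $n\geq 1.78k$ does for large $k$. Zhang [15] recently improved this to $k+O(k^{20/21})$. Chakraborti and Tran [2] obtained almost-factors when the local degree is $o(n)$. The related preprint [16] concerns Ore-type conditions; I have not been able to consult its statements.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $r\ge k\ge2$, $k\mid rn$ and
$$n\ge Ck^{311}.$$
Let $G$ be $r$-partite with parts of size $n$ and $\delta^*(G)\ge(1-1/k)n$. Then $G$ has a $K_k$-factor, unless $k\mid n$, $rn/k$ is odd and $G\cong\Gamma_{n,r,k}$.

So the exact theorem holds for cliques whose order is a small power of $n$. The exponent has not been optimised. The next result has no threshold on $n$.

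**Theorem 2.** Let $k\ge2$ and $D\ge1$. Let $G$ be $k$-partite with parts of size $n$ and $\delta^*(G)\ge n-D$. If
$$n\ge kD+400\sqrt{nD\ln n},$$
then $G$ has a $K_k$-factor.

**Corollary 3.** There is an absolute constant $C'$ such that, for all $n$ and all $k\ge2$, each of the following conditions forces a $K_k$-factor in a $k$-partite graph $G$ with parts of size $n$.

1. $n\ge(k+C'\sqrt{k\ln k})\,D$, where $D=n-\delta^*(G)$.
2. $\delta^*(G)\ge(1-1/k)n+C'n^{1-1/700}/k$.

Part 1 improves Zhang's bound and extends it to every $D$. Part 2 is an asymptotic form of Fischer's conjecture that is uniform in $k$. The exact statement for $n<Ck^{311}$, which includes Yuster's conjecture, is not settled here.

### Terminology

We work in the partite complement $H$. Its parts are called *columns*, and we write $S_i=S\cap V_i$. The set $N(I)$ is the union of the neighbourhoods of the vertices of $I$.

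- A *transversal* has exactly one vertex in each column.
- A *free set* is an independent set with at most one vertex in each column.
- A *tile* is a free transversal, and a *factor* is a partition into tiles.
- A *clique* is a set in which any two vertices from different columns are adjacent.

We use the classical theorems of Hall, König, Tutte, Dirac and Birkhoff, linear programming duality, and the Chernoff–Hoeffding bounds. We also use the following two results.

**Matrix Azuma inequality** (Tropp [13, Theorem 7.1], applied to the self-adjoint dilation). Let $Y_1,\dots,Y_s$ be a martingale difference sequence of real $n\times n$ matrices with operator norms $\|Y_i\|\le c_i$. Then
$$\mathbb P\Big(\big\|\sum Y_i\big\|\ge x\Big)\le2n\exp\Big(-\frac{x^2}{8\sum c_i^2}\Big).$$

**Template lemma** (Montgomery [11]). There is an absolute $q_0$ such that for every $q\ge q_0$ there is a bipartite graph of maximum degree at most $100$ with the following properties. Its classes are $\mathcal X$ and $\mathcal Y\cup\mathcal Z$, with $|\mathcal X|=3q$ and $|\mathcal Y|=|\mathcal Z|=2q$. For every $q$-subset $\mathcal Z'\subseteq\mathcal Z$, there is a perfect matching between $\mathcal X$ and $\mathcal Y\cup\mathcal Z'$.

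## 2. Proofs of Theorem 2 and Corollary 3

As in Zhang [15], we add one column at a time, using a fractional matching with bounded entries. The new point is to control the error in operator norm. This needs no independence within a single matching.

**Proof of Theorem 2.** Put $\ell=100\sqrt{\ln n}$ and define
$$u_0=n/D,\qquad v_s=u_s-\ell\sqrt{u_s},\qquad u_{s+1}=(1-1/v_s)u_s.$$
Let $\phi(u)=u-4\ell\sqrt u$. The hypothesis says that $\phi(u_0)\ge k$.

If $u_s\ge16\ell^2$, then $u_{s+1}>0$ and $1\le u_s-u_{s+1}\le1+2\ell/\sqrt{u_s}$. By convexity,
$$\phi(u_s)-\phi(u_{s+1})\le(1-2\ell/\sqrt{u_s})(1+2\ell/\sqrt{u_s})\le1.$$
By induction, $\phi(u_s)\ge k-s$ and $u_s\ge16\ell^2$ for all $s\le k$. Since the $u_i$ decrease by at least $1$ at each step, $\sum_{i\le s}u_i^{-2}\le2/u_s$.

Start with $n$ empty classes. At stage $s$, each class is a free set on the first $s$ columns. For $j>s$, let $M_s^j$ be the $0/1$ matrix whose entry $(c,y)$ is $1$ when $y\in V_j$ has no neighbour in the class $c$.

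Suppose there is a doubly stochastic matrix $F$ with $F\le M_s^{s+1}/(v_sD)$ entrywise. Then use Birkhoff's theorem to assign $V_{s+1}$ to the classes by a random permutation matrix with mean $F$. If there is no such $F$, stop.

Fix $j$ and omit it from the notation. Let $\mathbb E_s$ denote expectation given stage $s$. A given class receives a neighbour of a given $y\in V_j$ with probability at most $1/v_s$. Hence $\mathbb E_sM_{s+1}/u_{s+1}\ge M_s/u_s$ entrywise.

Put $Y_i=(M_i-\mathbb E_{i-1}M_i)/u_i$, with $Y_i=0$ after stopping, and let $Z_s=Y_1+\dots+Y_s$. At every stage that is reached,
$$M_s/u_s\ge(D/n)\mathbf 1\mathbf 1^{\mathsf T}+Z_s.\tag{1}$$

The matrix $M_{i-1}-M_i$ is nonnegative and has all row and column sums at most $D$. The same holds for its conditional mean. So $\|Y_i\|$ and the absolute row and column sums of $Y_i$ are all at most $2D/u_i$.

Let $\theta_s=\ell D/(4\sqrt{u_s})$. Apply the Azuma inequality to $Z_s$ and, in dimension one, to each of its $2n$ row and column sums. Except with probability at most $k^2\cdot6n\,e^{-\ell^2/1024}<1$, the norm and all absolute row and column sums of $Z_s$ are at most $\theta_s$, for all $s<j\le k$.

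We show that in this event the process never stops. Let $S$ be a set of classes and let $T\subseteq V_{s+1}$, with $|S|+|T|>n$. Write $Z_s(S,T)$ for the sum of the entries in $S\times T$. By symmetry, assume $|T|\ge|S|$. Then $|T|>n/2$ and $n-|T|<|S|$, so
$$Z_s(S,T)\ge-\theta_s|S|-\theta_s\sqrt{|S|(n-|T|)}\ge-4\theta_s|S||T|/n.$$
By (1),
$$M_s^{s+1}(S,T)\ge v_sD\,|S||T|/n\ge v_sD\,(|S|+|T|-n).$$
By the max-flow min-cut theorem, $F$ exists. So the process ends with a factor of $H$. ∎

**Proof of Corollary 3, assuming Theorem 1.** Let $D=n-\delta^*(G)$; the case $D=0$ is trivial. Each condition gives $n>kD$, which excludes $\Gamma_{n,k,k}$. So we may assume $n<Ck^{311}$.

Then $\ln n=O(\ln k)$, so condition 1 with $C'$ large implies the hypothesis of Theorem 2. Also
$$\sqrt{nD\ln n}\le n\sqrt{(\ln n)/k}=O(n^{1-1/700}),$$
so condition 2 implies it too. ∎

## 3. Reduction of Theorem 1

Let $K=C_0k$, where $C_0$ is a sufficiently large absolute integer. Thus $ck^j\le K^j$ for all $j\ge1$ and every absolute constant $c$ that occurs below. Call $H$ *exceptional* if it is the partite complement of $\Gamma_{n,r,k}$ with $rn/k$ odd. Sections 4–7 prove the following.

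**Theorem 4.** Let $k\ge3$ and $D\ge K^{310}$ be integers. If $H$ has $k$ columns of size $n=kD$ and local degree at most $D$, then $H$ has a factor or is exceptional.

**Proof of Theorem 1.** The graph $H$ has local degree at most $D=\lfloor n/k\rfloor$. We must partition it into free $k$-sets. The case $r=2$ follows from Hall's theorem.

*The case $3\le r\le5k$ and $k\mid n$.* Add $r-k$ new components, each a clique with $D$ vertices per column. Apply Theorem 4 with $r$ columns. A factor has $rD$ tiles, so each tile contains exactly one vertex of each new clique. Deleting these vertices leaves free $k$-sets. If the enlarged graph is exceptional, then comparing components shows that $H$ is exceptional.

*The case $3\le r\le5k$ and $n=kD+s$ with $0<s<k$.* Here $k\mid rs$. Greedily remove $rs/k$ free $k$-sets on consecutive cyclic intervals of columns, so that each column loses $s$ vertices. We are done unless the remainder is exceptional.

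In that case the remainder is $D$-regular between any two columns, so it has no edges to the removed vertices. Exchange one removed vertex with a remaining vertex of the same column. The removed sets stay free. The new remainder has an isolated vertex, so it is not exceptional.

*The case $r>5k$.* Choose $r_0\equiv r\pmod{2k}$ with $3k<r_0\le5k$. Split the columns into one group of size $r_0$ and groups of size $2k$. The latter are never exceptional. So we are done unless every $r_0$ columns induce an exceptional graph. In that case $k\mid n$ and $rn/k$ is odd.

Any five columns lie in a common exceptional subgraph. So each column splits into $k$ blocks of size $D$, and between any two columns the blocks are paired up by complete bipartite graphs. Label the blocks of $V_1$, and give every other block the label of its partner in $V_1$. Between any two columns other than $V_1$, the pairing is a transposition of labels. By considering five columns at a time, all these transpositions coincide. Hence $H$ is exceptional. ∎

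## 4. Cliques and fractional factors

Consider a multipartite graph with at least two columns and local degree at most $d$. A *$\sigma$-row* is a nonempty set $Q$ such that:

- $|Q_l|\le d$ for all $l$;
- every vertex of $Q$ has at least $(1-\sigma)d$ neighbours in each other column of $Q$.

In $H$ we always take $d=D$. A clique with at least $(1-\sigma)d$ vertices per column is a $\sigma$-row. For $\sigma<1/2$,
$$\text{two $\sigma$-rows that meet share at least $(1-2\sigma)d$ vertices in every column.}\tag{2}$$
Indeed, a common vertex gives this in all columns but its own. A second common vertex then gives it in that column.

The next lemma is a version, with linear error, of a structural lemma in [4, 10].

**Lemma 5.** Let $q>s\ge1$ be integers and let $0\le\nu\le1/(20q)$. Let $T$ have $q$ columns of size at least $(s-\nu)d$, local degree at most $d$, and no free set of size $s+1$. Call a clique *large* if it has at least $(1-3q\nu)d$ vertices per column. Then:

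- every column has size at most $sd$;
- every vertex lies in a large clique;
- there are $s$ disjoint large cliques.

**Proof.** A free set that misses column $l$ extends greedily to a free $s$-set that misses column $l$. This set must dominate $T_l$. Hence $|T_l|\le sd$, and every vertex has at least $(1-\nu)d$ neighbours in each other column. For the same reason:

$(*)$ The two vertices of a free pair have at most $\nu d$ common neighbours in any third column.

Let $x\in T_j$ and $l\ne j$. Extend $x$ to a free $s$-set $I\cup\{x\}$ that misses column $l$. The sets $Q_j=T_j\setminus N(I)$ and $Q_l=T_l\setminus N(I)$ have size at least $(1-\nu)d$. They are completely joined, and $x\in Q_j$.

For each other column $i$, let $Q_i$ consist of its vertices with more than $\nu d$ neighbours in $Q_l$. By $(*)$, the set $Q_i$ is completely joined to $Q_j$. By $(*)$ again, it is completely joined to $Q_l$ and to every other $Q_{i'}$. So $Q$ is a clique. Counting edges from $Q_l$ to $T_i$ gives
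$$(1-\nu)d|Q_l|\le|Q_i||Q_l|+s\nu d^2,$$
so $Q$ is large.

Finally, large cliques through the vertices of a free $s$-set are disjoint, by (2) and $(*)$. ∎

Call a random transversal *fair* if its vertex in each column is uniformly distributed in that column.

We use the following *padding* device. Add the same number of isolated vertices to each column, and take a fair transversal of the enlarged graph. Replace each added vertex in it by an independent uniform original vertex of the same column. The result is a fair transversal of the original graph.

The next lemma is the known fractional form of Fischer's conjecture; compare [6, 8].

**Lemma 6.** Let $d$ be a positive integer and $\alpha\ge0$. If $J$ has $q$ columns of size $qd$ and local degree at most $(1+\alpha)d$, then some fair transversal is free with probability at least $1-q\alpha$.

**Proof.** First let $\alpha=0$. By the separation theorem, it suffices to find, for each vertex weighting $w$, a tile of weight at most $w(J)/(qd)$.

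Sort each column by weight and cut it into $q$ blocks of size $d$. For each of the $q$ cyclic orders of the columns, build a tile greedily. Its $j$th vertex can be taken among the lightest $(j-1)d+1$ vertices of its column, so it weighs at most the mean of block $j$. Averaging over the $q$ orders gives the required tile.

For general $\alpha$, pad the columns to size $q\lfloor(1+\alpha)d\rfloor$. ∎

From now on, fix
$$\gamma=K^{-40},\qquad\alpha=K^{-77},\qquad\varepsilon=K^{-100}.$$
The next lemma is the main new ingredient. It says that a small violation of the degree bound matters only inside large cliques. Its error $\varepsilon$ is much smaller than the violation $\alpha$.

**Lemma 7.** Let $d\ge1/\alpha$ be an integer. Let $J$ have $k$ columns of size $kd$ and local degree at most $(1+\alpha)d$. Call a vertex *high* if it has more than $d$ neighbours in some column. Suppose that every clique with at least $(1-\gamma)d$ vertices per column contains at most $d/K$ high vertices. Then some fair transversal is a tile with probability at least $1-\varepsilon$.

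**Proof.** Suppose not. A fractional packing of tiles of total weight at least $(1-\varepsilon)kd$ could be completed to a fair distribution, since the unused weight is the same in all columns. So no such packing exists. By duality, there is $w:V(J)\to[0,1]$ such that every tile has weight at least $1$ and $w(J)<(1-\varepsilon)kd$.

*Step 1: the shape of $w$.* Sort each column by weight and cut it into $k$ blocks of size $d$. Vertices in block $j$ have *level* $j$.

Let $g=\lceil k\alpha d\rceil\le2k\alpha d$, and let $a_{ij}$ be the weight of the $g$th vertex in block $j$ of column $i$. A free $(j-1)$-set has fewer than $(j-1)d+g$ neighbours in any column. So it extends into any unused column $i$ by a vertex of weight at most $a_{ij}$. In particular, $L(\pi):=\sum_ia_{i,\pi(i)}\ge1$ for every permutation $\pi$.

Let $\Delta\le1$ be the largest difference between an $a_{ij}$ and the first weight in its block. For $x$ in block $j$ of column $i$, put $u(x)=\max\{0,w(x)-a_{ij}\}$. Then
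$$w(J)\ge d\sum_{i,j}a_{ij}+u(J)-k^2g\Delta.$$
The values of $L$ on the $k$ cyclic shifts of $\pi$ sum to $\sum a_{ij}$. So, with $\zeta=2k^3\alpha$,
$$(L(\pi)-1)+u(J)/d+k\varepsilon\le\zeta\Delta.$$
In particular $\zeta/\Delta\le\zeta^2/(k\varepsilon)\le\xi$, where $\xi=K^{-49}$. We record that
$$1\le L(\pi)\le1+\zeta,\qquad u(J)\le\zeta d,\qquad\zeta\le\xi\Delta.$$

Put $A_j=a_{1j}-a_{11}$, and put $v(x)=w(x)-a_{i1}$ for $x$ in column $i$. Comparing two permutations that differ by a transposition gives $|a_{ij}-a_{i1}-A_j|\le\zeta$. Hence
$$v(x)\le A_j+u(x)+\zeta\quad\text{for every $x$ of level $j$.}\tag{3}$$

Complete a free set $I$ greedily to a tile. Compare the weight of this tile, which is at least $1$, with $L(\mathrm{id})\le1+\zeta$. This gives
$$z(I):=v(I)-(A_1+\dots+A_{|I|})+3k\zeta\ge0\quad\text{for every free set }I.\tag{4}$$

Let $\Delta$ be attained in block $j^*+1$ of column $i^*$. Then
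$$\text{the lightest $j^*d+1$ vertices of column $i^*$ have }v\le A_{j^*+1}-\Delta+\zeta.\tag{5}$$
By (4) for a single vertex, $j^*\ge1$. Applying (5) to the $g$th vertex of block $j^*$ gives $A_{j^*+1}-A_{j^*}\ge\Delta/2$.

Call $j\le j^*$ a *jump* if $A_{j+1}-A_j\ge\Delta/K^2$. In particular, $j^*$ is a jump. Call $x$ *irregular* if $u(x)>\Delta/K^3$. There are at most $K^3\xi d$ irregular vertices.

*Step 2: few edges cross a jump.* Let $j$ be a jump, and let $S$ be the set of vertices of level at most $j$. Let $i\ne l$. We claim that at most $K^4\xi d^2$ edges join $S_i$ to the vertices of column $l$ outside $S$.

Choose $j$ columns, including $i$ but not $l$. Apply Lemma 6 to $S$ on these columns, and let $I$ be the resulting fair transversal. By (3), $\mathbb Ez(I)\le5k\zeta$. We always have $z(I)\ge-2k$, and $I$ fails to be free with probability at most $k\alpha$. So
$$\mathbb E\big[z(I)\mathbf 1_{I\text{ free}}\big]\le6k\zeta.$$
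By (4) and Markov's inequality, with probability at least $1-K^3\xi$ the set $I$ is free and $z(I)\le\Delta/(2K^2)$.

Such an $I$ dominates every $y\in S_l$ that is not irregular. Otherwise $I\cup\{y\}$ would be free, and (3) would give
$$z(I\cup\{y\})\le\frac{\Delta}{2K^2}+\frac{\Delta}{K^3}+\zeta-\frac{\Delta}{K^2}<0.$$
The set $I$ sends at most $j(1+\alpha)d$ edges to column $l$, so at most $2K^3\xi d$ of them end outside $S$. By fairness, the number of edges in the claim is at most
$$kd\,(2K^3\xi d+K^3\xi\cdot2d)\le K^4\xi d^2.$$

*Step 3: the contradiction.* The jumps cut the levels $1,\dots,j^*$ into intervals, which we call *bands*. Let band $b$ have $t_b$ levels.

Let $T^b$ consist of the vertices of band $b$ that are not irregular and have at most $d/K$ neighbours in other bands. By Step 2, this discards at most
$$K^3\xi d+2k^3K^5\xi d\le\gamma d/(2K)$$
vertices in total.

By (3), each $x\in T^b$ has $v(x)\le A_j+\Delta/K$ for every level $j$ in its band. Call a free set *full* if it consists of exactly $t_b$ vertices of each $T^b$. Every full set $I$ has size $j^*$ and satisfies $z(I)\le\Delta/10$.

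Suppose we choose up to $t_b$ vertices of $T^b$ greedily. At each step, the earlier choices from all bands exclude at most
$$(t_b-1)(1+\alpha)d+kd/K\le(t_b-\tfrac12)d\tag{6}$$
vertices of $T^b$ in any column.

If some $T^b$ had a free $(t_b+1)$-set, then by (6) it would extend to a free set $I\cup\{y\}$ with $I$ full and $y\in T^b$. This set has $z\le\Delta/10+\Delta/K-\Delta/2<0$, contradicting (4).

So Lemma 5 applies to $T^b$, with degree bound $(1+\alpha)d$ and $\nu=\gamma/K$. It gives $t_b$ disjoint cliques, each with at least $(1-\gamma)d$ vertices per column. By hypothesis, each column of $T^b$ therefore has more than $(t_b-\frac12)d$ vertices that are not high.

By (6), there is a full set $I$ that has no high vertex and avoids column $i^*$. It has at most $j^*d$ neighbours in column $i^*$, so it extends by a vertex $y$ as in (5). Then $z(I\cup\{y\})\le\Delta/10-\Delta+\zeta<0$, contradicting (4). ∎

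## 5. Frames

From now on $H$ is as in Theorem 4, $V=V(H)$, and $\beta=K^{-10}$.

For $\rho\le K^{-13}$, a *$\rho$-frame* is a partition $V=C^1\cup\dots\cup C^p\cup W\cup E$ with $0\le p\le k$, such that:

- each $C^a$ is a $\rho$-row;
- every vertex of $W$ has at most $D/K$ neighbours in each $C^a_l$;
- $|E|\le\rho D$, and $W=\emptyset$ if $p=k$.

Put $t=k-p$ and $C^0=W$. The sets $C^a_l$ with $0\le a\le p$ are the *cells*. We have
$$(t-\rho)D\le|W_l|\le(t+k\rho)D.$$

Any $p$ disjoint $\sigma$-rows with $\sigma\le K^{-17}$ extend to a $K^4\sigma$-frame. Indeed, at most $k^3\sigma D^2$ edges leave the rows, so at most $k^3K\sigma D$ other vertices fail the condition for $W$. If $p=k$, at most $k^2\sigma D$ vertices lie outside the rows.

**Types.** A vertex has *type* $a\ge1$ if it has at least $(1-\beta)D$ neighbours in $C^a_l$ for every column $l$ other than its own. It then has at most $\beta D$ neighbours outside $C^a$ in each column. All other vertices have type $0$. Let $R^a$ be the set of vertices of type $a$. Then $C^a\subseteq R^a\subseteq C^a\cup E$ for $0\le a\le p$.

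A set $S$ has *height* $s$ if it has exactly $s$ vertices in each column. Its *excesses* are then $e_a(S)=|S\cap R^a|-s$, for $a\ge1$. Excesses are additive over disjoint unions, and $-k\rho D\le e_a(V)\le\rho D$.

Call $S$ *balanced* if all its excesses vanish. Call it *uniform of order $b$* if every column of $S$ has $b$ vertices of each type $a\ge1$ and $tb$ vertices of type $0$. Uniform sets are balanced.

**Pools.** A *pool of scale $h$* is a set $X\subseteq V\setminus E$ such that
$$\big||X\cap S|-h|S|/D\big|\le\beta h/10$$
whenever $S$ is a cell, or the intersection of a cell with the neighbourhood of a vertex. For example, deleting at most $\beta D/10$ vertices per column from $V\setminus E$ leaves a pool of scale $D$.

**Lemma 8.** Let $X$ be a pool, and let $I$ be a set of at most $2k$ vertices.

1. Let $a\ge1$. If each vertex of $I$ lies in $W$ or has a type other than $0$ and $a$, then every $X\cap C^a_l$ has a vertex outside $N(I)$.
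2. If $I$ has at most $t-1$ vertices of type $0$, then every $X\cap W_l$ has a vertex outside $N(I)$.
3. Let $z$ have type $0$, and let $\mathcal A\subseteq[p]$ with $|\mathcal A|\le k-1$. Then some free set consists of $z$ and one vertex of $X\cap C^a$ for each $a\in\mathcal A$.

**Proof.** In part 1, each vertex of $I$ excludes at most $2h/K$ of at least $(1-\beta)h$ candidates. In part 2, at most $(t-1)(1+\beta)h+4kh/K$ of at least $(t-\beta)h$ candidates are excluded.

For part 3, call $C^a_l$ *blocked* if $z$ has more than $D/2$ neighbours in it. Each column has at most one blocked cell. Consider the $k-1$ columns that do not contain $z$.

If no $a\in\mathcal A$ is blocked in all these columns, then Hall's theorem assigns to the members of $\mathcal A$ unblocked cells in distinct columns.

Suppose instead that some $a\in\mathcal A$ is blocked in all of them. Since $z$ does not have type $a$, it has at least $\beta D/2$ non-neighbours in one of these cells. One of them lies in $X$; choose it first. Assign distinct other columns to the other members of $\mathcal A$. Their cells are unblocked.

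An unblocked cell has at least $h/3$ non-neighbours of $z$ in $X$, and earlier choices exclude at most $2kh/K$ of them. So in both cases we can finish greedily. ∎

Lemma 8 gives the following operations. All new vertices are taken from a pool.

- **(T1)** Any vertex extends to a balanced tile. If $t=0$, we require the vertex to have nonzero type.
- **(T2)** If $t\ge1$, a free pair in $R^a$, where $a\ge 1$, extends to a tile with $e_a=1$ and all other excesses zero.
- **(T3)** A free $(t+1)$-set in $W$ extends to a tile with $e_a=-1$, for any prescribed $a\in[p]$, and all other excesses zero.
- **(T4)** A balanced set $S$ can be *copied*. That is, the pool contains disjoint balanced tiles whose union has the same number of vertices of each type in each column as $S$. This requires that the pool remain a pool as the tiles are removed.

To see (T4), let $S$ have height $s$. View its vertices as the edges of a bipartite multigraph between columns and types. Split type $0$ into $t$ nodes of degree $s$. By König's theorem, $S$ splits into balanced transversals. Copy each one greedily, using parts 1 and 2 of Lemma 8.

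**Lemma 9.** For $a\ge1$, every maximal family $M$ of disjoint free pairs in $R^a$ has size at least $e_a(V)$.

**Proof.** Suppose $|M|<e:=e_a(V)\le\rho D$. For each $j$, at least $(k-1)D/2$ vertices of $C^a$ lie outside $V_j\cup V(M)$. Each has at least $|R^a_j|-D$ non-neighbours in $R^a_j$. By maximality, these all lie in $V(M)$.

So at least $e(k-1)D/2$ free pairs join $V(M)$ to $C^a\setminus V(M)$. But each vertex of $V(M)$ lies in at most $(k-1)\beta D$ such pairs. Hence $e\le4\beta|M|$, a contradiction. ∎

## 6. The extremal case

**Proposition 10.** If $H$ has $k-2$ disjoint $K^{-32}$-rows, then it has a factor or is exceptional.

We need two lemmas.

**Lemma 11.** In a frame, let $V'\subseteq V\setminus E$ be uniform of order $D'\ge D/2$. If $t=0$, or if $W\cap V'$ splits into free $t$-sets, then $H[V']$ has a factor.

**Proof.** Start with these $kD'$ free sets as classes; they are empty if $t=0$. Each class misses $p$ columns, and each column is missed by $pD'$ classes.

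Join each class to the columns it misses, and split each column into $D'$ nodes of degree $p$. By König's theorem, this graph has a proper edge colouring with colours $1,\dots,p$. The colouring assigns to each class one cell of every row, in the columns it misses. Each cell $C^a_i$ with $a\ge1$ is assigned to exactly $D'$ classes.

Treat these cells one at a time. A class assigned to $C^a_i$ has neighbours among at most $kD/K$ of its vertices. A vertex of $C^a_i$ has neighbours in at most $k\rho D$ such classes. Both numbers are below $D'/2$, so Hall's theorem matches $V'\cap C^a_i$ to these classes. ∎

**Lemma 12.** Let $\sigma=K^{-25}$. Let $W'\subseteq V$ have height $2D'$, where $(1-\sigma/2)D\le D'\le D$. Then one of the following holds.

1. $W'$ splits into free pairs.
2. $W'$ contains a clique with at least $(1-2k\sigma)D$ vertices per column.
3. $W'$ splits into sets $P,Q$ of odd size, with $P_i$ completely joined to $Q_j$ for all $i\ne j$. Moreover, all $|P_i|$ and $|Q_i|$ lie in $[(1-\sigma)D,D]$.

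**Proof.** Let $F$ be the graph of free pairs on $W'$. Each vertex has at least $2D'-D\ge(1-\sigma)D$ neighbours in $F$ in each other column. Suppose outcome 1 fails. By Tutte's theorem, there is a set $S$ such that $F-S$ has at least $|S|+2$ odd components.

Suppose first that $|S_l|\ge(1-2\sigma)D$ for all $l$. One vertex from each component gives a clique of $H$ of size at least $k(1-2\sigma)D>2D$. This clique meets at least two columns, so it has at most $D$ vertices in each column. Outcome 2 follows.

Now suppose that $|S_l|<(1-2\sigma)D$ for some $l$. Any component not contained in column $l$ has more than $\sigma D$ vertices in that column. So there are at most $2/\sigma$ such components. There is at least one, since $|S|<|W'|/2$.

The remaining components are single vertices of column $l$. They are all $H$-neighbours of any vertex of $W'$ outside $S\cup V_l$, so there are at most $D$ of them. Thus $|S|\le D+2/\sigma$, which is less than the minimum degree of $F$. So no component is a single vertex, and hence $|S|\le2/\sigma\le\sigma D$.

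Every component now has at least $(1-2\sigma)D$ vertices in each column. So there are exactly two components and $S=\emptyset$. This gives outcome 3. ∎

**Proof of Proposition 10.** Consider a $\rho$-frame with $\rho D\ge1$. A *cleaning* is a family of at most $K^2\rho D/2$ disjoint tiles that covers $E$ and leaves a balanced set.

The set left by a cleaning contains a uniform set of order $D'=D-\lceil K^2\rho D\rceil$. Copy the difference between these two sets by (T4), and delete the copy. What remains is uniform of order $D'$. We call this step *trimming*.

Cleaning and trimming use $k(D-D')\le\beta D/10$ vertices per column in total. So the unused part of $V\setminus E$ is always a pool. When building a cleaning, we first set aside all the sets that are to be extended.

*Step 1: $k$ disjoint $K^{-17}$-rows give a factor.* Take a $K^{-13}$-frame with $t=0$. For each $a$ with $e_a(V)>0$, Lemma 9 gives $e_a(V)$ disjoint free pairs in $R^a$. Consider these pairs together with the single vertices of type $0$. Since $\sum_ae_a(V)=-|R^0|$, the number of these objects is $\sum_b\max\{0,-e_b(V)\}$.

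Assign $-e_b(V)$ objects to each $b$ with $e_b(V)<0$. By Lemma 8, extend each object assigned to $b$ to a tile, adding one vertex of every nonzero type other than $b$ and its own. Cover the rest of $E$ by (T1). This is a cleaning. Trim, and apply Lemma 11.

*Step 2: cleanings for $t\in\{1,2\}$.* Take a $\rho$-frame with $t\in\{1,2\}$ and $1/D\le\rho\le K^{-20}$. Try to choose $\sum_a\max\{0,-e_a(V)\}\le k^2\rho D$ disjoint free $(t+1)$-sets in $W$.

If this fails, Lemma 5 with $\nu=2k^2\rho$ gives $t$ further disjoint $K^{-17}$-rows. Then Step 1 gives a factor.

Otherwise, extend these sets by (T3), extend the pairs from Lemma 9 by (T2), and cover the rest of $E$ by (T1). This is a cleaning. If $t=1$, trimming and Lemma 11 give a factor. Hence *$k-1$ disjoint $K^{-24}$-rows give a factor*.

*Step 3: $k-2$ rows.* The hypothesis gives a $K^{-28}$-frame with $t=2$. By Step 2, we may assume that there is a cleaning. Trim, and apply Lemma 12 to what remains of $W$. Outcome 1 gives a factor by Lemma 11. Outcome 2 gives a factor by Step 2.

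In outcome 3, discard all the tiles and start again with the same rows and with $W=P\cup Q$. This is a $K^{-25}$-frame. A vertex of $P$ has at most $K^{-25}D$ neighbours in each $P_l$, and the same holds for $Q$. So the triples needed for (T3) can be chosen greedily, each inside $P$ or inside $Q$ as we wish.

It suffices to find a cleaning that leaves an even number of vertices of $P$. Indeed, each tile removed in trimming meets $P$ in zero or two vertices. So after trimming, the remainders of $P$ and of $Q$ both have even size. Each splits into free pairs by Dirac's theorem, and Lemma 11 applies.

We can choose this parity in either of the following situations.

- Some $e_a(V)$ is negative. Then the cleaning contains a (T3) tile. It can be replaced by a (T3) tile whose triple lies in $P$, or by one whose triple lies in $Q$.
- Some $R^a$ with $a\ge1$ contains a free pair. Then some cleaning contains a (T2) tile; if $e_a(V)\le0$, compensate with one more (T3) tile. The (T2) tile has exactly one vertex in $W$. Its other vertices have at most $\beta D$ neighbours in each $W_l$. So that vertex can be replaced by an unused vertex of $P$, or of $Q$.

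If neither situation occurs, each $R^a$ with $a\ge1$ is a clique with at least $kD$ vertices. It therefore has exactly $D$ vertices per column, and no edge leaves it. So $R^1,\dots,R^{k-2}$ and $W=R^0$ form a frame in which $V$ is uniform of order $D$.

Apply Lemma 12 to $R^0$ with $D'=D$. Outcomes 1 and 2 give a factor as before. In outcome 3, we have $|P_i|=|Q_i|=D$ for all $i$, and $kD$ is odd. The degree bound allows no further edges, so $H$ is exceptional. ∎

## 7. The non-extremal case

By Proposition 10, we may assume that $H$ does not have $k-2$ disjoint $K^{-32}$-rows. Take a maximal family $C^1,\dots,C^p$ of disjoint $K^{-38}$-rows. Extend it to a $\rho$-frame with $\rho=K^{-34}$. Then $t\ge3$.

### 7.1 Linking

The next lemma plays the role of the reachability lemma of Han and Zhao [4].

**Lemma 13.** Let $Z$ have at most $\rho D$ vertices per column.

1. If $p\ge1$, then $W\setminus Z$ contains a free $(t+1)$-set.
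2. If $u,v\in Z$ lie in the same cell, then there is $L\subseteq V\setminus(E\cup Z)$ with $|L|<2k$ such that both $L\cup\{u\}$ and $L\cup\{v\}$ split into balanced tiles.

**Proof.** If part 1 failed, Lemma 5 would give $t$ further disjoint $K^{-32}$-rows, contrary to our assumption.

For part 2 with $u,v\in C^a_i$ and $a\ge1$, apply Lemma 8 greedily, starting from $I=\{u,v\}$.

Now let $u,v\in W_i$, and put $W^*=W\setminus Z$. For $x,y\in W_i$, let
$$T(x,y)=W^*\setminus(V_i\cup N(x)\cup N(y)).$$
This set has $k-1$ columns, each of size at least $(t-2-2\rho)D$.

A *bridge* for $x,y$ is a free $(t-1)$-set in $T(x,y)$. By Lemma 8, a bridge extends to a $(k-1)$-set that forms a balanced tile with $x$ and also with $y$. So we are done if $u,v$ have a bridge. We are also done if, for some $z\in W^*_i$, there are disjoint bridges for $u,z$ and for $z,v$. In that case $L$ consists of $z$ and disjoint extensions of the two bridges.

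Suppose that neither happens, and put $\sigma=9k\rho$. Apply Lemma 5 to $T(u,v)$ with $s=t-2$ and $\nu=3\rho$. It gives disjoint cliques $Q^1,\dots,Q^{t-2}$, each with at least $(1-\sigma)D$ vertices in every column $l\ne i$. We will extend these cliques to column $i$.

Fix $z\in W^*_i$. Either $T(u,z)$ contains no bridge, or $T(v,z)$ contains none after one bridge for $u,z$ is deleted. So Lemma 5 applies to a set $T$ obtained from $T(u,z)$ or $T(v,z)$ by deleting at most one vertex per column. Since $|T_l|\le(t-2)D$, the vertex $z$ has at least $(1-3\rho)D$ neighbours in each $W_l$ with $l\ne i$.

For each $b$ there are two possibilities.

- $Q^b$ meets $T$. Then it meets a large clique inside $T$. By (2), $z$ has at most $2\sigma D$ neighbours in each $Q^b_l$.
- $Q^b$ misses $T$. Then $z$ is adjacent to all but at most one vertex of each $Q^b_l$. We say that $z$ is *attached* to $Q^b$.

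Fix $l\ne i$. A vertex attached to no $Q^b$ has at least $(1-3k\sigma)D$ neighbours in $W_l\setminus\bigcup_bQ^b$. That set has size at most $(2+2k\sigma)D$. Counting edges shows that at most $(2+9k\sigma)D$ vertices of $W^*_i$ are unattached.

Counting edges also shows that at most $D+2$ vertices are attached to any one $Q^b$. No vertex is attached to two of them. Since $|W^*_i|\ge(t-2\rho)D$, each $Q^b$ has at least $(1-10k\sigma)D$ attached vertices.

Add $\lceil(1-10k\sigma)D\rceil$ of these vertices to $Q^b$. From each $Q^b_l$ with $l\ne i$, delete the vertices with more than $\sigma D$ non-neighbours among the added ones. There are at most $1/\sigma$ such vertices. The result is an $11k\sigma$-row, and $11k\sigma\le K^{-32}$. We now have $p+t-2=k-2$ disjoint $K^{-32}$-rows, a contradiction. ∎

### 7.2 The absorber

We use Montgomery's template in the way that Nenadov and Pehova [12] did for factors. Put $\lambda=\lceil K^{-94}D\rceil$.

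For each $a\in[p]$, greedily choose a family $M_a$ of disjoint free pairs in $R^a$. Stop when it has $\lambda$ pairs or is maximal. Call $a$ *tight* if $|M_a|<\lambda$. For tight $a$, the set $R^a\setminus V(M_a)$ is a clique, and $|M_a|\ge e_a(V)$ by Lemma 9.

**Lemma 14.** There is a uniform set $A$ of order $b\le K^{16}\lambda$ with the following properties.

1. $A$ contains every $V(M_a)$ and has no other vertices in $E$.
2. Let $Y\subseteq V\setminus A$ have height at most $\lambda/k$, with $e_a(Y)\le|M_a|$ for every tight $a$. Then $H[A\cup Y]$ has a factor.

**Proof.** We will use at most $kK^{16}\lambda\le\rho D$ vertices per column. So Lemma 13 always applies with $Z$ equal to the set used so far, and the unused part of $V\setminus E$ is always a pool.

*The reserve.* If $p\ge1$, choose $\lambda$ disjoint free $(t+1)$-sets in $W$, by Lemma 13. Enlarge the union of these sets and all the $V(M_a)$ to a uniform set $B$ of order $\lambda$, using vertices outside $E$.

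Put $h=K^{13}\lambda$ and $g=2k^2\lambda$. Form $X$ by taking each vertex outside $E\cup B$ independently with probability $h/D$. By Chernoff's bound, we can fix $X$ so that the pool inequalities hold with error $\beta h/20$. Since $kg\le\beta h/20$, the set $X$ remains a pool after up to $kg$ vertices per column are deleted.

*Gadgets.* Let $T\subseteq V\setminus E$ be a balanced transversal, not necessarily free. Take an unused tile $T'$ with the same type as $T$ in each column. For each column, use Lemma 13 to link its vertex of $T$ to its vertex of $T'$.

The *gadget* for $T$ is the union of $T'$ and these $k$ disjoint links. It has height at most $2k$. It splits into balanced tiles, and so does its union with $T$.

*Templates.* For each cell $c$, let $q=|X\cap c|-g$ if $c$ belongs to a row, and let $q=|X\cap c|-tg$ if $c\subseteq W$. Then $q\ge q_0$ and $|X\cap c|\le2q$. Take the template for $q$ and realise it as follows.

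- Identify $X\cap c$ with a subset of $\mathcal Z$, and delete the rest of $\mathcal Z$.
- Identify $\mathcal Y$ with unused vertices of $c$.
- Identify the nodes of $\mathcal X$ with disjoint unused $(k-1)$-sets outside $E$, each forming a balanced transversal with any vertex of $c$.
- For each template edge $Px$, add an unused gadget for $P\cup\{x\}$.

Let $A_0$ be the union of $X$ and all these sets. Let $X'\subseteq X$ be uniform of order $g$. Then in each cell exactly $q$ vertices of $X\setminus X'$ remain. Take the perfect matching in each template, and let the gadgets of the matching edges absorb their transversals. This shows that
$$A_0\setminus X'\text{ splits into balanced tiles for every uniform }X'\subseteq X\text{ of order }g.\tag{7}$$

In particular, $A_0$ is balanced. The numbers $q$ sum to at most $|X|\le2k^2h$, so the height of $A_0$ is at most
$$2k^2h(6+600k)\le1300k^3h.$$
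By (T4), add unused balanced tiles to make $A_0$ uniform of order $1300k^3h$. Property (7) still holds. Put $A=A_0\cup B$. It satisfies part 1 and has order at most $K^{16}\lambda$.

*Absorbing $Y$.* The set $Y\cup B$ has the same excesses as $Y$. For every $a$ we have $e_a(Y)\le|M_a|$; for $a$ not tight, this holds because $|Y|\le\lambda$. The negative excesses have total absolute value at most $\lambda$.

We work with the pool $X$. When $e_a(Y)>0$, extend $e_a(Y)$ pairs of $M_a$ by (T2). When $e_a(Y)<0$, extend $-e_a(Y)$ of the reserved $(t+1)$-sets by (T3). Extend every other vertex of $Y\cup B$ by (T1).

This uses at most $|Y\cup B|\le g$ tiles. The part of $X$ that they cover is balanced and has height at most $g$. By (T4), add further tiles inside $X$ until the covered part is uniform of order $g$. Now (7) completes the factor. ∎

### 7.3 Covering almost all remaining vertices

Put $V'=V\setminus A$ and $D'=D-b$. The columns of $V'$ have size $kD'$. Call $x\in V'$ *overloaded* if it has more than $(1+2\varepsilon)D'$ neighbours in some $V'_i$.

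**Lemma 15.** Every $K^{-38}$-row of $H$ contains at most $D/K^2$ overloaded vertices.

**Proof.** By the maximality of our family, such a row meets some $C^a$. By (2), it has at most $2kK^{-38}D$ vertices outside $C^a$.

For $i\ne j$, the number of non-edges between $A\cap R^a_i$ and $C^a_j$ is at most
$$b\rho D+\lambda\beta D\le2\beta\lambda D.$$
Since $|A\cap R^a_i|=b$, an overloaded vertex of $C^a_j$ has more than $2\varepsilon D'\ge\varepsilon D$ non-neighbours in $A\cap R^a_i$ for some $i\ne j$. So $C^a$ has at most $2k^2\beta\lambda/\varepsilon\le4k^2K^{-4}D$ overloaded vertices. Adding the two bounds proves the lemma. ∎

**Lemma 16.** There are disjoint tiles in $V'$ that leave at most $6k^2\varepsilon D$ vertices of each column of $V'$ uncovered.

**Proof.** For $x\in V_1$ and $x'\in V_2$, put
$$N^*(x,x')=N(x)\cup(N(x')\cap V_1).$$
This set has at most $D$ vertices per column. Let $P(x,x')$ consist of those of its vertices that have at least $(1-2\gamma)D$ neighbours in each other column of $N^*(x,x')$.

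A *test set* is the intersection of a single column of $V'$ with one of the following sets:

- $N(y)$ or $N(y)\cap N^*(x,x')$, for a vertex $y$;
- $P(x,x')$, or the set of overloaded vertices in $P(x,x')$.

There are at most $D^4$ test sets. Let $U\subseteq V'$ have height $m\ge\varepsilon D$, and put $\mu=m/k$. Call $U$ *typical* if every test set $S$ satisfies
$$\left|\frac{|S\cap U|}{\mu}-\frac{|S|}{D'}\right|\le\varepsilon.$$

*Claim: every typical $U$ has a fair transversal that is a tile with probability at least $1-5k\varepsilon$.*

Put $d=\lceil(1+3\varepsilon)\mu\rceil$, so that $1/\alpha\le d\le(1+4\varepsilon)\mu$. Pad the columns of $U$ to size $kd$. By typicality, the local degree is at most $(D/D'+\varepsilon)\mu\le(1+\alpha)d$, and every high vertex is overloaded.

Let $Q$ be a clique with at least $(1-\gamma)d$ vertices per column. It contains no padding vertices. Any test set that contains a column of $Q$ has size at least
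$$(1-\gamma-\varepsilon)D'\ge(1-2\gamma)D.\tag{8}$$

Choose $x\in Q_1$ and $x'\in Q_2$, so that $Q\subseteq N^*(x,x')$. Applying (8) to the sets $N(y)\cap N^*(x,x')$ with $y\in Q$ shows that $Q\subseteq P:=P(x,x')$. Applying (8) to $P$ shows that $|P_l|\ge(1-2\gamma)D$ for every $l$.

Hence $P$ is a $4\gamma$-row, and so a $K^{-38}$-row. By Lemma 15 and typicality, $Q$ has at most $(2/K^2+k\varepsilon)\mu\le d/K$ high vertices.

So Lemma 7 applies. Its fair transversal contains a padding vertex with probability at most $4k\varepsilon$. This proves the claim.

Now start with $U=V'$ and repeatedly remove a fair transversal of the current set $U$, until $U$ is empty. Use the distribution from the claim whenever $U$ has height at least $\varepsilon D$ and is typical. Otherwise use any fair distribution.

Given the whole past, the vertex removed from a column is uniform among the remaining vertices of that column. So at height $m$, each $U_l$ is a uniformly random $m$-subset of $V'_l$. Different columns may be dependent, but this does not matter, because every test set lies in one column.

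Apply Hoeffding's inequality for sampling without replacement. At any height $m\ge\varepsilon D$, the probability that $U$ is not typical is at most
$$2D^4\exp(-2\varepsilon^3D/k^2)\le2D^4\exp(-D^{1/40})\le1/n.$$
Here we used $D\ge K^{310}$.

So the expected number of removed transversals that are not tiles is at most
$$\varepsilon D+1+5k\varepsilon n\le6k^2\varepsilon D.$$
Some outcome achieves this bound. ∎

### 7.4 Completing the proof of Theorem 4

Take the tiles from Lemma 16, and let $Y$ be the uncovered part of $V'$. If $a$ is tight, then $R^a\cap V'$ is a clique, so each of these tiles has $e_a\in\{0,-1\}$. Returning a tile to $Y$ therefore never increases $e_a(Y)$ for a tight $a$.

For each tight $a$ with $e_a(Y)>0$, select $e_a(Y)$ tiles with $e_a=-1$. If there are fewer such tiles, select them all. Return all the selected tiles to $Y$.

For every tight $a$ we now have either $e_a(Y)\le0$ or $e_a(Y)=e_a(V')=e_a(V)$. In both cases $e_a(Y)\le|M_a|$.

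The number of returned tiles is at most the original value of $|Y|$. So the new height of $Y$ is at most
$$(k+1)\cdot6k^2\varepsilon D\le\lambda/k.$$
By Lemma 14, $H[A\cup Y]$ has a factor. Together with the remaining tiles, it forms a factor of $H$. This proves Theorem 4, and hence Theorem 1. ∎
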